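\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Automorphism groups of forms of flag varieties]{An elementary proof of boundedness for automorphism groups of non-ruled forms of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic $0$ with all roots of unity, a form of a flag variety is ruled as soon as it has arbitrarily large finite groups of automorphisms. This is due to Guld for admissible flag varieties, and to Shramov and Vologodsky in general. We give a short proof by the pigeonhole principle and linear algebra. It uses no structure theory of algebraic groups, no Galois theory and no earlier boundedness theorem.
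\end{abstract}

\maketitle

\section{Introduction}

We begin with the notions that appear in the theorem.

\begin{defn}[Definition 2.9 in \cite{Po11}]
A group is bounded if the orders of its finite subgroups have a common upper bound.
\end{defn}

For a finite dimensional vector space $V$ and integers $0<d_1<\dots<d_r<\dim V$, the flag variety $\Fl(\mathbf{d},V)$ parametrizes the chains of subspaces $Z_1\subset\dots\subset Z_r\subset V$ with $\dim Z_i=d_i$. In \cite{Gu18} it is called admissible when $\PGL(V)$ is its full automorphism group.

\begin{defn}
A variety $X$ over a field $K$ is a form of a flag variety if it becomes isomorphic to some $\Fl(\mathbf{d},V)$ over the algebraic closure $\overline{K}$. It is ruled if it is birational over $K$ to $Y\times\mathbb{P}^1$ for some $K$-variety $Y$.
\end{defn}

The purpose of this note is a new proof of the following statement.

\begin{thm}
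\label{MainThm}
Suppose that the field $K$ has characteristic $0$ and contains all roots of unity. If $X$ is a form over $K$ of a flag variety, admissible or not, then $\Aut_K(X)$ is bounded or $X$ is ruled.
\end{thm}

For conics this was proved by T. Bandman and Yu. G. Zarhin (Corollary 4.11 in \cite{BZ17}). The admissible case is the main theorem of A. Guld's paper (Theorem 1.4 in \cite{Gu18}). He finds an automorphism of large finite order using the Jordan property of birational automorphism groups (\cite{PS14}, \cite{PS16}, \cite{Bi21}). He then builds a Galois equivariant vector bundle structure on an open part of the flag variety and descends it to $K$.

The simplest earlier proof that we know of is due to C. Shramov and V. Vologodsky, whose result covers, among others, all smooth Fano varieties (Theorem 1.7 and Corollary 1.8 in \cite{SV18}; the group theoretic part appeared in \cite{SV21}). Their route to Theorem \ref{MainThm} has five ingredients.
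\begin{enumerate}
\item $\Aut_K(X)$ is the group of $K$-points of a linear algebraic group.
\item If this algebraic group contains $\mathbb{G}_m$, then $X$ is ruled.
\item A semisimple $K$-point of a connected linear algebraic group lies in a torus defined over $K$.
\item Torsion $K$-points of anisotropic tori of a given dimension have bounded order. This comes from the Galois action on cocharacters and Minkowski's theorem on $\GL_n(\mathbb{Z})$.
\item A theorem of Burnside type bounds the order of a finite linear group in terms of its exponent and its degree.
\end{enumerate}
So Theorem \ref{MainThm} is known also without admissibility. Our contribution is the proof, which needs none of (1)--(5).

Here is the idea. Instead of an automorphism of large order, we look for one that is close to the identity. In the anticanonical embedding, automorphisms of $X$ are matrices over $K$. By the pigeonhole principle, a matrix group of large order $m$ has a non-trivial element with eigenvalues $\zeta^{a_0},\dots,\zeta^{a_n}$, where $\zeta$ is a primitive $m$-th root of unity and the integers $a_i$ are small compared with $m$. Give the $i$-th eigencoordinate the weight $a_i$. Then $X$ has equations that are weighted homogeneous modulo $m$. As the weights are small, these equations are weighted homogeneous over $\mathbb{Z}$, and a monomial substitution removes one variable from all of them.

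The individual tools are classical. The volume argument of Lemma \ref{small} is the one from the proofs of Jordan's theorem by Bieberbach, Frobenius and Schur (see \S 36 of \cite{CR62}, and \cite{Br23} for the history). Reading a congruence between small integers as an equality is the starting point of rectification in additive number theory (\cite{BLR98}). Lemma \ref{embedding} is well known, and the substitution in Lemma \ref{ruling} is standard for subvarieties of split tori (see Chapter 3 of \cite{BG06}). We prove all three lemmas, so no result of the cited works is assumed.

Section \ref{Pre} recalls the anticanonical embedding. Section \ref{Rul} obtains a ruling from weighted homogeneous equations, and Section \ref{Grp} finds the element close to the identity. The three are combined in Section \ref{Proof}.

\subsection{Conventions}
From now on $K$ is as in Theorem \ref{MainThm}. Varieties are integral, separated and of finite type, and equations cut out a variety in the scheme theoretic sense. The coordinates of $\mathbb{P}^n_K$ are $x_0,\dots,x_n$. For $a,u\in\mathbb{Z}^{n+1}$ we write $x^u=x_0^{u_0}\cdots x_n^{u_n}$ and $a\cdot u=\sum a_iu_i$.

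\section{Preliminaries}
\label{Pre}

We need just one property of forms of flag varieties: their anticanonical bundle is very ample.

\begin{lem}
\label{embedding}
Let $X$ be a form of a flag variety over $K$. There are a closed embedding $X\subset\mathbb{P}^n_K$, with $X$ in no hyperplane, and a homomorphism $\rho:\Aut_K(X)\to\GL_{n+1}(K)$ such that each $\rho(g)$ preserves $X$ and induces $g$ on it. In particular, $\rho(g)$ is a scalar matrix only for $g=1$.
\end{lem}

\begin{proof}
Identify $X_{\overline{K}}$ with $F=\Fl(\mathbf{d},V)$, and put $d_0=0$, $d_{r+1}=\dim V$. Let $S_1\subset\dots\subset S_{r+1}=V\otimes\mathcal{O}_F$ be the tautological bundles, and let $L_i=\det S_i^*$. Choosing $Z_r,\dots,Z_1$ in this order presents $F$ as a tower of Grassmann bundles with relative tangent bundles $S_i^*\otimes(S_{i+1}/S_i)$. Hence
\[
\det T_F\cong\bigotimes_{i=1}^r\bigl(L_i^{d_{i+1}}\otimes L_{i+1}^{-d_i}\bigr)\cong\bigotimes_{i=1}^r L_i^{d_{i+1}-d_{i-1}}.
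\]
The exponents on the right are positive, so $\det T_F$ is very ample by the Pl\"ucker, Veronese and Segre embeddings.

The variety $X$ is smooth and proper, because $F$ is. Let $W=H^0(X,\det T_X)$, so that $W\otimes_K\overline{K}=H^0(F,\det T_F)$. This linear system has no base points and defines a closed embedding, since both properties can be checked over $\overline{K}$. The image lies in no hyperplane, as $W$ is the space of linear forms on the ambient projective space. Finally, $\Aut_K(X)$ acts on $\det T_X$ by differentials, hence linearly on $W$, and the embedding is equivariant. Take for $\rho$ the representation on $W^*$.
\end{proof}

\section{Weighted homogeneous equations}
\label{Rul}

\begin{defn}
Let $a\in\mathbb{Z}^{n+1}$. A homogeneous polynomial $f\in K[x_0,\dots,x_n]$ is $a$-homogeneous if $a\cdot u$ takes the same value for all monomials $x^u$ occurring in $f$.
\end{defn}

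\begin{lem}
\label{ruling}
Let $X\subset\mathbb{P}^n_K$ be a closed subvariety lying in no hyperplane. Suppose that $X$ is cut out by non-zero $a$-homogeneous polynomials $f_1,\dots,f_s$, where the entries of $a\in\mathbb{Z}^{n+1}$ are not all equal. Then $X$ is ruled.
\end{lem}

\begin{proof}
Let $U\subset\mathbb{P}^n_K$ be the affine open set $x_0\cdots x_n\neq0$. As $X$ is irreducible and lies in no hyperplane, $X\cap U$ is dense in $X$. The coordinate ring of $U$ has as a basis the monomials $x^u$ with $u$ in the lattice
\[
M=\{u\in\mathbb{Z}^{n+1}\mid u_0+\dots+u_n=0\}.
\]
The homomorphism $M\to\mathbb{Z}$, $u\mapsto a\cdot u$, is non-zero, so its image is infinite cyclic. Hence a basis $w_1,\dots,w_{n-1}$ of its kernel extends to a basis $w_1,\dots,w_n$ of $M$. With $t_i=x^{w_i}$ we have $U=\Spec K[t_1^{\pm1},\dots,t_n^{\pm1}]$.

Divide each $f_j$ by one of its own monomials. The quotients $h_j$ cut out $X\cap U$ in $U$. Their monomials $x^u$ satisfy $a\cdot u=0$, so they do not involve $t_n$. Therefore
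\[
X\cap U\cong Y\times\Spec K[t_n^{\pm1}],\qquad Y=\Spec K[t_1^{\pm1},\dots,t_{n-1}^{\pm1}]/(h_1,\dots,h_s).
\]
The coordinate ring of $Y$ is a subring of that of $X\cap U$, so $Y$ is a variety, and $X$ is birational to $Y\times\mathbb{P}^1$.
\end{proof}

\section{Large finite groups of matrices}
\label{Grp}

\begin{lem}
\label{small}
Let $N$ and $k$ be positive integers, and let $G\subset\GL_N(K)$ be a subgroup of finite order $m>(k+1)^{2N^2}$. Then some $g\in G\setminus\{1\}$ is conjugate in $\GL_N(K)$ to $\diag(\zeta^{a_1},\dots,\zeta^{a_N})$, where $\zeta\in K$ is a primitive $m$-th root of unity and the $a_i$ are integers with $|a_i|<m/(2k)$.
\end{lem}

\begin{proof}
The entries of the elements of $G$ and the $m$-th roots of unity generate a subfield $K_0\subset K$. It is finitely generated over $\mathbb{Q}$, so we may regard it as a subfield of $\mathbb{C}$. Put $\zeta=e^{2\pi i/m}\in K_0$. By averaging, choose a $G$-invariant Hermitian inner product on $\mathbb{C}^N$. Give the space of complex $N\times N$ matrices, of real dimension $2N^2$, the associated operator norm.

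The elements of $G$ have norm $1$. So the $m$ open balls of radius $1/k$ around them lie in the ball of radius $1+1/k$ around $0$, whose volume is $(k+1)^{2N^2}$ times that of a small ball. Hence two of the small balls meet. If $g_1\neq g_2$ are their centres, then $g=g_2^{-1}g_1\neq1$ satisfies $\|g-1\|=\|g_1-g_2\|<2/k$.

Since $g^m=1$, the matrix $g$ is diagonalizable over $K_0$, and each eigenvalue can be written as $\zeta^b$ with $b\in\mathbb{Z}$, $|b|\leq m/2$. Using $\sin\theta\geq2\theta/\pi$ on $[0,\pi/2]$, we get
\[
\frac{4|b|}{m}\leq2\sin\frac{\pi|b|}{m}=|\zeta^b-1|\leq\|g-1\|<\frac{2}{k}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}
\label{Proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Take $X\subset\mathbb{P}^n_K$ and $\rho$ from Lemma \ref{embedding}. Fix $k\geq1$ such that the homogeneous ideal $I$ of $X$ is generated in degrees at most $k$. Then its degree $k$ part $I_k$ cuts out $X$.

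If $\Aut_K(X)$ is not bounded, it has a subgroup of finite order $m>(k+1)^{2(n+1)^2}$. Apply Lemma \ref{small} to the image of this subgroup under the injective homomorphism $\rho$. After a linear change of coordinates over $K$, we obtain an automorphism $g\neq1$ with
\[
\rho(g)=\diag(\zeta^{a_0},\dots,\zeta^{a_n}),\qquad |a_i|<\frac{m}{2k},
\]
where $\zeta\in K$ is a primitive $m$-th root of unity. This matrix is not scalar, so the entries of $a=(a_0,\dots,a_n)$ are not all equal.

As $\rho(g)$ preserves $X$, the substitution $x_i\mapsto\zeta^{a_i}x_i$ is a linear operator on $I_k$. Its $m$-th power is the identity, so $I_k$ has a $K$-basis $f_1,\dots,f_s$ of eigenvectors. The substitution multiplies $x^u$ by $\zeta^{a\cdot u}$. Hence any two monomials $x^u$, $x^v$ of the same $f_j$ satisfy
\[
a\cdot u\equiv a\cdot v\pmod m.
\]
These monomials have degree $k$, so both sides lie strictly between $-m/2$ and $m/2$. They are therefore equal. Thus every $f_j$ is $a$-homogeneous, and $X$ is ruled by Lemma \ref{ruling}.
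\end{proof}

\begin{rem}
The argument applies to every variety $X$ that satisfies the conclusion of Lemma \ref{embedding}, and it is effective: if $X$ is not ruled, then its finite groups of automorphisms have order at most $(k+1)^{2(n+1)^2}$. In particular it applies to every smooth Fano variety, embedded by a very ample power of $\det T_X$.
\end{rem}

\begin{thebibliography}{BLR98}

\bibitem[BZ17]{BZ17} T. Bandman, Yu. G. Zarhin, \emph{Jordan groups, conic bundles and abelian varieties}, Algebr. Geom. 4 (2017), 229--246.

\bibitem[BLR98]{BLR98} Yu. F. Bilu, V. F. Lev, I. Z. Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. 19 (1998), 343--353.

\bibitem[Bi21]{Bi21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) 193 (2021), 347--405.

\bibitem[BG06]{BG06} E. Bombieri, W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

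\bibitem[Br23]{Br23} E. Breuillard, \emph{An exposition of Jordan's original proof of his theorem on finite subgroups of $\GL_n(\mathbb{C})$}, Model Theory 2 (2023), no. 2, doi:10.2140/mt.2023.2.429.

\bibitem[CR62]{CR62} C. W. Curtis, I. Reiner, \emph{Representation Theory of Finite Groups and Associative Algebras}, Interscience, 1962.

\bibitem[Gu18]{Gu18} A. Guld, \emph{Boundedness properties of automorphism groups of forms of flag varieties}, arXiv:1806.05400.

\bibitem[Po11]{Po11} V. L. Popov, \emph{On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties}, in: Affine Algebraic Geometry, CRM Proc. Lecture Notes 54, Amer. Math. Soc., 2011, 289--311.

\bibitem[PS14]{PS14} Yu. Prokhorov, C. Shramov, \emph{Jordan property for groups of birational selfmaps}, Compos. Math. 150 (2014), 2054--2072.

\bibitem[PS16]{PS16} Yu. Prokhorov, C. Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. 138 (2016), 403--418.

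\bibitem[SV18]{SV18} C. Shramov, V. Vologodsky, \emph{Automorphisms of pointless surfaces}, arXiv:1807.06477.

\bibitem[SV21]{SV21} C. Shramov, V. Vologodsky, \emph{Boundedness for finite subgroups of linear algebraic groups}, Trans. Amer. Math. Soc. 374 (2021), doi:10.1090/tran/8511; arXiv:2009.14485.

\end{thebibliography}

\end{document}
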